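\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\TC}{TC}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}

\title{A Galvin--Tetali Theorem for Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every fixed $r$-uniform target $H$, we determine the asymptotic maximum of $\hom(G,H)^{1/|V(G)|}$ over $d$-regular $r$-uniform hypergraphs $G$. Under a condition on the largest bicliques of $H$, we find the exact maximum for all large $d$: it is attained by a blow-up of $K_{d,d}$. This is a hypergraph version of the theorem of Galvin and Tetali, and it needs no partiteness assumption on $G$. It applies, for instance, to proper colorings. We also treat linear $G$. There we characterize the targets whose second-order term is $O(1/d)$, and we show that for $r=3$ this term is always $O((\log d)/d)$, which is best possible.
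\end{abstract}

\section{Introduction}

\subsection{From graphs to hypergraphs}

Kahn \cite{Kahn} and Zhao \cite{Z10} proved that disjoint unions of copies of $K_{d,d}$ have the most independent sets among $d$-regular graphs of a given order. Independent sets are homomorphisms to a particular two-vertex graph, and for bipartite graphs the choice of target is immaterial.

\begin{theorem}[Galvin--Tetali \cite{GT}]\label{thm:GT}
If $G$ is an $n$-vertex, $d$-regular bipartite graph and $H$ is a graph, loops allowed, then $\hom(G,H)\le\hom(K_{d,d},H)^{n/(2d)}$.
\end{theorem}

Zhao \cite{Z11} called $H$ \emph{GT} if this bound holds for non-bipartite $G$ as well, and he found many such targets with his bipartite swapping trick. Sah, Sawhney, Stoner and Zhao \cite{SSSZ} later showed that complete graphs are GT, and extended Theorem~\ref{thm:GT} to triangle-free $G$.

For hypergraphs, even the case of independent sets was settled only recently. An \emph{$r$-graph} is a simple $r$-uniform hypergraph. For $1\le j\le r/2$, let $B^j_d$ be obtained from $K_{d,d}$ by replacing each vertex on one side by a $j$-set and each vertex on the other side by an $(r-j)$-set. This is a $d$-regular $r$-graph on $rd$ vertices. Balogh, Bollob\'as and Narayanan \cite{BBN} conjectured the following result, and proved it for quasi-bipartite $r$-graphs.

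\begin{theorem}[Chang--Fang--Gao--Yang \cite{CFGY}]\label{thm:CFGY}
Let $i(G)$ count the vertex sets containing no edge of $G$. Every $n$-vertex, $d$-regular $r$-graph satisfies $i(G)\le i(B^1_d)^{n/(rd)}$.
\end{theorem}

We refer to \cite{CFGY} for the intermediate progress, notably that of Sarantis, Tetali and Zheng. Independent sets have also been counted in \emph{linear} $r$-graphs, in which two edges share at most one vertex, by Balobanov and Shabanov \cite{BS} and by Cohen, Perkins, Sarantis and Tetali \cite{CPST}.

Here we pass from independent sets to homomorphisms. A \emph{target} is a nonempty set $H\subseteq\Omega^r$, with $\Omega$ finite, that is invariant under permuting coordinates. A \emph{homomorphism} from an $r$-graph $G$ to $H$ is a map $X:V(G)\to\Omega$ whose restriction $X_e$ to each edge $e$ lies in $H$.

\begin{question}
Given a target $H$, how large can $\hom(G,H)$ be for an $n$-vertex, $d$-regular $r$-graph $G$? What if $G$ is linear?
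\end{question}

\subsection{Motivation of technique}

The proof of Theorem~\ref{thm:CFGY} uses the Harris and Kruskal--Katona inequalities, and so depends on the monotonicity of the constraint. We use entropy, as in \cite{Kahn,GT,BBN}. Reveal a uniformly random homomorphism one vertex at a time, and charge the entropy of each vertex to the edges containing it. Most edges lie in large sunflowers. After a small random sample of vertices has been revealed, the kernel of a sunflower is nearly independent of a typical petal. This is a form of the pinning lemma \cite{Mon,RT}; see \cite{KS} for a related use on hypergraphs. The values on a typical edge are therefore essentially confined to a product set inside $H$, which gives an asymptotic bound.

An exact bound takes more, since a single misplaced edge in a huge $G$ must already cost something. We reveal last the kernels of degree close to $d$, and count their edges almost exactly by Kahn's method. These kernels play a role similar to the saturated sets of \cite{CFGY}. We then show that the edges carrying nearly the largest possible entropy form a blow-up of a bipartite graph, and that the remaining edges pay for every error term.

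When $G$ is linear, the product sets have $r$ factors, and the second-order term is governed by the number of consistent ways to choose them. These choices behave like the words of a locally correctable code. We bound their entropy by a doubling argument, a noise-tolerant relative of those in \cite{BGT,DGGW}. For linear codes with many three-term constraints, related rate bounds appear in \cite{DK,IS}.

\medskip
\noindent\emph{Outline of paper.} Section~\ref{sec:results} states the results, and Section~\ref{sec:tools} collects the entropy tools. Section~\ref{sec:exact} treats general $r$-graphs. Sections~\ref{sec:linear} and~\ref{sec:constr} prove the upper and lower bounds for linear $r$-graphs.

\noindent\emph{Notation and convention.} Throughout, $G$ is a $d$-regular $r$-graph with $n$ vertices and $m=nd/r$ edges, and $q=|\Omega|$. Logarithms are natural. We write $\Ent$ for entropy and $I$ for mutual information. Random sets and orders of vertices are independent of the homomorphism; entropies are computed with them fixed, and then averaged. Implicit constants, and the positive constants $c$ and $C$, may depend on $H$.

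\section{Statement of results}\label{sec:results}

\subsection{Eventually GT targets}

\begin{definition}
A \emph{biclique} of $H$ is a subset of $H$ that is a product over a partition of the coordinates into two nonempty parts. A \emph{box} is a subset $S_1\times\dots\times S_r$ of $H$. Let $\beta$ be the largest size of a biclique, and $\eta$ the largest size of a box. The boxes of size $\eta$ are called \emph{phases}.
\end{definition}

The first-order answer to our question is given by $\beta$.

\begin{theorem}\label{thm:first}
For every target $H$, the supremum of $\hom(G,H)^{1/n}$ over $d$-regular $r$-graphs tends to $\beta^{1/r}$ as $d\to\infty$.
\end{theorem}

Put $Z(d)=\max_j\hom(B^j_d,H)$. Following \cite{Z11}, we call $H$ \emph{eventually GT} if for all sufficiently large $d$, every $d$-regular $r$-graph satisfies
\[
\hom(G,H)\le Z(d)^{n/(rd)}.
\]
Disjoint copies of the best $B^j_d$ give equality.

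\begin{definition}
A target is \emph{irreducible} if no biclique of size $\beta$ is a product over two parts of equal size, or a product over three nonempty parts.
\end{definition}

Our main result is the following.

\begin{theorem}\label{thm:main}
Every irreducible target is eventually GT.
\end{theorem}

For $r=3$, irreducibility just says that $\beta>\eta$. In this case we obtain a characterization.

\begin{corollary}\label{cor:three}
Let $r=3$, and suppose that $H$ has more than one phase. Then $H$ is eventually GT if and only if $\beta>\eta$.
\end{corollary}

Permuting the sides of a phase gives a phase, so Corollary~\ref{cor:three} omits only targets whose unique phase is a cube $S^3$.

\begin{remark}
The degree threshold in Theorem~\ref{thm:main} must depend on $H$. Add $k$ new values $x$ to $\Omega$, each with the single tuple $(x,\dots,x)$. This preserves irreducibility and adds $k$ homomorphisms from every connected $G$. For fixed $d$ and large $k$, any $d$-regular $r$-graph with fewer than $rd$ vertices then beats $B^j_d$.
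\end{remark}

\subsection{Counting hypergraph colorings}

Let $P(G,q)$ count the $q$-colorings of $G$ with no monochromatic edge. The graph version of the next result was conjectured in \cite{Z11} and proved in \cite{SSSZ}.

\begin{corollary}\label{cor:color}
Fix $r\ge3$ and $q\ge2$. For all large $d$, every $d$-regular $r$-graph satisfies $P(G,q)\le P(B^1_d,q)^{n/(rd)}$.
\end{corollary}

\subsection{Linear hypergraphs}

For linear $G$, boxes take the place of bicliques. Define
\[
\eps_H(d)=\sup_G\ \frac1n\log\hom(G,H)-\frac1r\log\eta,
\]
where $G$ ranges over linear $d$-regular $r$-graphs. Call $H$ \emph{flexible} if there is a non-constant random phase whose sides $S_1,\dots,S_r$ are pairwise independent. An analogous condition appears in the study of approximation resistance \cite{AM}.

\begin{theorem}\label{thm:linear}
Let $r\ge3$ and $d\to\infty$.
\begin{enumerate}
\item[(a)] If $H$ has one phase, then $0\le\eps_H(d)=O(d^{-A})$ for every fixed $A$.
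\item[(b)] If $H$ has more than one phase and is not flexible, then $\eps_H(d)=\Theta(1/d)$.
\item[(c)] If $H$ is flexible, then $c(\log\log d)/d\le\eps_H(d)\le Cd^{-1/(r-2)}\log d$.
\item[(d)] Let $r=3$. Suppose that for some prime $p$ there are sets $A_x,B_x,C_x$ $(x\in\ZZ_p)$, with the $A_x$ distinct, such that $A_x\times B_y\times C_z$ is a phase whenever $x+y+z=0$. Then $\eps_H(d)=\Theta((\log d)/d)$.
\end{enumerate}
\end{theorem}

Thus the second-order term is $O(1/d)$, as it is in Theorem~\ref{thm:GT}, exactly when $H$ is not flexible.

\begin{example}
Proper colorings fall under (b). Each color is missing from exactly one side of a phase, so the $r$ indicators of its absence have constant sum. If they are pairwise independent, each has variance zero. On the other hand, the parity target $\{000,011,101,110\}$ falls under (d).
\end{example}

We have not closed the gap in (c). For $r=3$, flexibility means that the phases contain a Latin square of order at least two, and we expect the following.

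\begin{conjecture}
If $r=3$ and $H$ is flexible but not covered by (d), then $\eps_H(d)=\Theta((\log\log d)/d)$.
\end{conjecture}

\section{Entropy and random sampling}\label{sec:tools}

Let $(Y_v)_{v\in W}$ and $Z$ be random variables with finite ranges. Let $S_t\subseteq W$ contain each element independently with probability $t$, and put $\varphi(t)=\Ent(Z\mid Y_{S_t})$. Differentiating these polynomials in $t$ gives
\begin{equation}\label{eq:deriv}
\frac{d}{dt}\Ent(Y_{S_t})=\sum_v\Ent(Y_v\mid Y_{S_t\sm v}),\qquad
-\varphi'(t)=\sum_v I(Z;Y_v\mid Y_{S_t\sm v}).
\end{equation}

\begin{lemma}[Pinning]\label{lem:pin}
If $P_1,\dots,P_k\subseteq W$ are disjoint sets of size less than $r$, and $0<t\le1/2$, then
\[
\sum_i I(Z;Y_{P_i}\mid Y_{S_t\sm P_i})\le -t^{2-r}\varphi'(t).
\]
\end{lemma}

\begin{proof}
Write $P_i=\{v_1,\dots,v_p\}$ and expand the $i$th term by the chain rule. Its $j$th summand equals $I(Z;Y_{v_j}\mid Y_{S_t\sm v_j})$ conditioned on the event $S_t\cap(P_i\sm v_j)=\{v_1,\dots,v_{j-1}\}$. This event has probability at least $t^{r-2}$. Now use \eqref{eq:deriv}.
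\end{proof}

We use two more elementary facts. First, suppose that $Y$ takes at most $Q$ values and lies in a random nonempty set $\Lambda$ except with probability $p$. Fano's argument and the inequality $-p\log p\le p\log(1/y)+y$ give
\begin{equation}\label{eq:fano}
\Ent(Y\mid\Lambda)\le\E\log|\Lambda|+p\log(eQ/y)+y\qquad(0<y\le1).
\end{equation}
Second, let $f$ and $g\ge0$ be continuous functions on a compact set, with $f<0$ wherever $g=0$. Then
\begin{equation}\label{eq:compact}
f\le Cg-c\quad\text{for some }c,C>0.
\end{equation}

Put $L=\log\beta$. For a random $Y\in H$ and a nonempty proper set $J$ of coordinates, we say that $Y$ is \emph{$x$-split} along $\{J,J^c\}$, given $Z$, if $I(Y_J;Y_{J^c}\mid Z)\le x$.

\begin{lemma}\label{lem:split}
There is a nondecreasing concave function $\omega\ge0$, with $\omega(x)\to0$ as $x\to0$, such that every $x$-split $Y$ has $\Ent(Y\mid Z)\le L+\omega(x)$.

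If $H$ is irreducible, there is also $c_0>0$ with the following property. If $Y$ is $c_0$-split along two different bipartitions, or along a bipartition with equal parts, then $\Ent(Y\mid Z)\le L-c_0$.
\end{lemma}

\begin{proof}
A law with $I(Y_J;Y_{J^c})=0$ is supported on a biclique. By \eqref{eq:compact}, for each $\zeta>0$ there is $C_\zeta$ such that every law on $H$ satisfies $\Ent(Y)\le L+\zeta+C_\zeta I(Y_J;Y_{J^c})$. Average this over $Z$, and put $\omega(x)=\inf_\zeta(\zeta+C_\zeta x)$.

A set that is a product over two different bipartitions is a product over their common refinement, which has at least three parts. So in the second statement, a law that splits exactly has entropy less than $L$. Apply \eqref{eq:compact}, with $g$ the sum of the relevant mutual informations, and average again.
\end{proof}

\section{General hypergraphs}\label{sec:exact}

We may assume that $\hom(G,H)>0$. Let $X$ be a uniformly random homomorphism.

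\subsection{Edge weights}

Suppose that each vertex has been declared \emph{early} or \emph{late}. Give the vertices independent uniform labels in $[0,1]$. List the early vertices in order of label, and then the late vertices in order of label. For $U\subseteq V(G)$ put $w(U)=\sum_{v\in U}\Ent(X_v\mid X_{<v})$. By the chain rule,
\begin{equation}\label{eq:total}
d\log\hom(G,H)=\sum_e w(e).
\end{equation}

Let $\tau$ be small, let $T$ be uniform in $[\tau,2\tau]$, and let $S$ be the set of early vertices with label at most $T$. We write $\Ent'$ and $I'$ for entropy and information conditioned on $X_S$. We call an edge $e$ \emph{$x$-split} if $X_e$ is $x$-split given $X_S$.

\begin{lemma}\label{lem:gain}
Let $U$ and $M$ be disjoint sets of at most $r$ vertices, and let $J,R$ be disjoint subsets of $U$. Suppose that $J\cup R\cup M$ is early, or that $J$ is late and $R=U\sm J$. Then
\[
w(U)\le\Ent'(X_U)-\frac{1}{(2r)!}\,I'(X_J;X_M\mid X_R)+O(\tau).
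\]
In particular, $w(U)\le \Ent'(X_U)+O(\tau)$.
\end{lemma}

\begin{proof}
With probability $1-O(\tau)$ the set $S$ misses $U\cup M$. Fix such an $S$. It precedes $U$, so in every order the vertices of $U$ contribute at most $\Ent(X_U\mid X_S)$. With conditional probability at least $1/(2r)!$, the set $R\cup M$ precedes $J$, and $J$ precedes the rest of $U$. Then the contribution is at most
\[
\Ent(X_R\mid X_S)+\Ent(X_J\mid X_{R\cup M\cup S})+\Ent(X_{U\sm(J\cup R)}\mid X_{J\cup R\cup S}),
\]
which equals $\Ent(X_U\mid X_S)-I(X_J;X_M\mid X_{R\cup S})$.
\end{proof}

A \emph{sunflower} is a family of edges $K\cup P_1,\dots,K\cup P_k$ in which the \emph{kernel} $K$ and the \emph{petals} $P_i$ are nonempty and pairwise disjoint.

\begin{lemma}\label{lem:sun}
Every sunflower with $k\ge\tau^{-r}$ petals, all of them early, satisfies
\[
\frac1k\sum_iI'(X_K;X_{P_i})=O(\tau).
\]
Moreover, every set of edges can be partitioned into sunflowers with at least $\tau^{-r}$ petals and a remainder of maximum degree at most $D$, where $D$ depends only on $\tau$ and $r$.
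\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:pin} with $Z=X_K$ and with $W$ the set of early vertices outside $K$. Averaging over $t\in[\tau,2\tau]$ gives $\sum_iI(X_K;X_{P_i}\mid X_{S\sm(K\cup P_i)})\le\tau^{1-r}r\log q$. Conditioning on all of $X_S$ changes each term by $O(\tau)$.

By the Erd\H{o}s--Rado lemma \cite{ER}, any family of more than $(r-1)!(k-1)^{r-1}$ edges through one vertex contains a sunflower with $k\ge2$ petals. Remove sunflowers greedily.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
Declare all vertices early. By \eqref{eq:total} and Lemmas~\ref{lem:split}, \ref{lem:gain} and~\ref{lem:sun},
\[
d\log\hom(G,H)\le m\bigl(L+\omega(O(\tau))+O(\tau)\bigr)+Dnr\log q .
\]
Let $d\to\infty$ and then $\tau\to0$. For the lower bound, a largest biclique shows that $Z(d)\ge\beta^d$.
\end{proof}

\subsection{Clusters}

From now on $H$ is irreducible. In particular $\beta\ge2$. Choose constants
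\[
1\gg\delta\gg\gamma\gg\eps\gg\tau\gg1/d,
\]
each sufficiently small in terms of $H$ and those before it. Implicit constants still depend only on $H$.

A \emph{system} is a collection of sunflowers in $G$, each with at least $(1-\eps)d$ edges and a kernel of size greater than $r/2$, such that every kernel is disjoint from all other kernels and from all petals in the collection. Fix a system with as many edges as possible. We call its sunflowers \emph{clusters}, and from now on ``kernel'' refers to a cluster unless stated otherwise. Declare the vertices of the kernels late and all other vertices early.

Write $\mathcal C_K$ for the cluster with kernel $K$, and $t_K$ for its size. Edges in no cluster are \emph{residual}, and $F$ denotes the set of them. Each vertex of $K$ lies in exactly $d-t_K$ residual edges, so
\begin{equation}\label{eq:missing}
\sum_K(d-t_K)\le r|F|.
\end{equation}

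Consider a cluster with kernel $K$ and petals $P_1,\dots,P_t$ of size $j$. Let $\Lambda\subseteq\Omega^{r-j}$ be the set of tuples that form an element of $H$ with each of $X_{P_1},\dots,X_{P_t}$. Let $\Lambda^\perp\subseteq\Omega^j$ be the set of tuples that form an element of $H$ with each member of $\Lambda$. Then $\Lambda\times\Lambda^\perp$ is a biclique containing $(X_K,X_{P_i})$ for every $i$. Define the \emph{slack} of the edge $e=K\cup P_i$ by
\[
s(e)=L-w(K)-\sum_{v\in P_i}\Ent(X_v\mid X_{<v},\Lambda).
\]
All petals precede $K$, so $w(K)\le\E\log|\Lambda|$. The sum is at most $\E\log|\Lambda^\perp|$, and also at most $w(P_i)$. Therefore
\begin{equation}\label{eq:slack}
s(e)\ge L-\E\log|\Lambda\times\Lambda^\perp|\ge0\qquad\text{and}\qquad s(e)\ge L-w(e).
\end{equation}

\begin{lemma}\label{lem:cluster}
If $t_K=d$, then $\sum_{e\in\mathcal C_K}w(e)\le\log Z(d)$. For every cluster,
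\[
\sum_{e\in\mathcal C_K}w(e)\le\frac{t_K}{d}\log Z(d)-\frac12\sum_{e\in\mathcal C_K}s(e)+O\Bigl(\frac{d-t_K+1}{d}\Bigr).
\]
\end{lemma}

\begin{proof}
Let $t=t_K$, and let $P$ be the union of the petals. The sum in question is
\[
w(P)+tw(K)\le\Ent(X_P)+t\,\E\log|\Lambda(X_P)|\le\log\sum_{x\in\Omega^P}|\Lambda(x)|^t=\log\hom(B^j_t,H),
\]
by Jensen's inequality. This proves the first claim.

For each $j$, count the bicliques $A\times B$ of size $\beta$ with $B\subseteq\Omega^j$, and let $b\ge1$ be the largest of these counts. Two such bicliques share at most $\beta-1$ tuples. Hence $Z(d)\ge b\beta^d-b^2(\beta-1)^d$, and $\log Z(d)\ge dL+\log b-O(1/d)$.

Since $\sum_vI(X_v;\Lambda\mid X_{<v})\le\Ent(\Lambda)$, we have
\[
\sum_{e\in\mathcal C_K}w(e)\le\Ent(\Lambda)+tL-\sum_{e\in\mathcal C_K}s(e).
\]
Let $p$ be the probability that $|\Lambda\times\Lambda^\perp|<\beta$. By \eqref{eq:slack}, every edge of the cluster has slack at least $ap$, where $a=\log(\beta/(\beta-1))$. By \eqref{eq:fano}, with $y$ of order $e^{-at/2}$,
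\[
\Ent(\Lambda)\le\log b+\tfrac12atp+O(e^{-at/2})\le\log b+\tfrac12\sum_{e\in\mathcal C_K}s(e)+O(1/d).
\]
Finally, $tL+\log b\le(t/d)\log Z(d)+O((d-t+1)/d)$.
\end{proof}

Call a cluster and its kernel \emph{good} if the average slack of its edges is at most $\gamma$, and \emph{bad} otherwise.

\begin{lemma}\label{lem:good}
If $K$ is good and $M$ is a set of at most $r$ vertices disjoint from $K$, then $I'(X_K;X_M)=O(\gamma)$.
\end{lemma}

\begin{proof}
By \eqref{eq:slack}, the average of $w(K)+w(P_i)$ over $i$ is at least $L-\gamma$. By Lemmas~\ref{lem:split} and~\ref{lem:sun}, the average of $\Ent'(X_K)+\Ent'(X_{P_i})$ is at most $L+\omega(O(\tau))+O(\tau)$. Since $w(P_i)\le\Ent'(X_{P_i})+O(\tau)$, it follows that $\Ent'(X_K)-w(K)\le2\gamma$. Apply Lemma~\ref{lem:gain} with $U=J=K$.
\end{proof}

In particular, every edge $e$ that meets a good kernel $K$ is $O(\gamma)$-split along $\{e\cap K,e\sm K\}$.

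\subsection{Tight edges}

\begin{definition}
An edge $e$ is \emph{tight} if it meets no bad kernel, it is $\delta$-split, and $w(e)\ge L-\delta$. Let $N$ be the number of edges that are not tight.
\end{definition}

A tight edge has $\Ent'(X_e)>L-c_0$. By Lemma~\ref{lem:split}, it is $c_0$-split along exactly one bipartition, and the two parts have different sizes. We call them the \emph{large} and the \emph{small block} of $e$. If $J$ is a block of $e$ and $\emptyset\ne J_0\subsetneq J$, then
\begin{equation}\label{eq:inside}
I'(X_{J_0};X_{J\sm J_0})\ge I'(X_{J_0};X_{e\sm J_0})-I'(X_J;X_{e\sm J})\ge c_0/2 .
\end{equation}

A tight edge also has $\Ent'(X_e)-w(e)\le\omega(\delta)+\delta$. So whenever Lemma~\ref{lem:gain} applies with $U=e$,
\begin{equation}\label{eq:nogain}
I'(X_J;X_M\mid X_R)\le c_0/10 .
\end{equation}
Suppose that $J$ is a block of $e$ consisting of early vertices, and that $M$ is a set of at most $r$ early vertices disjoint from $J$. Then
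\begin{equation}\label{eq:outside}
I'(X_J;X_M)=I'(X_J;X_{M\cap e})+I'(X_J;X_{M\sm e}\mid X_{M\cap e})\le\delta+c_0/10\le c_0/5 .
\end{equation}

\begin{lemma}\label{lem:blocks}
If a tight edge meets a kernel $K$, then $K$ is one of its blocks. Any two blocks of tight edges are equal or disjoint.
\end{lemma}

\begin{proof}
Let the tight edge $e$ meet $K$. Then $K$ is good, so some edge of $\mathcal C_K$ has slack at most $\gamma$. That edge is tight and has $K$ as a block, so \eqref{eq:inside} applies to $K$. By Lemma~\ref{lem:good}, $J=e\cap K$ is a block of $e$. If $J\ne K$, then
\[
I'(X_J;X_{K\sm e}\mid X_{e\sm K})\ge I'(X_J;X_{K\sm e})-I'(X_J;X_{e\sm K})\ge c_0/2-O(\gamma).
\]
This contradicts \eqref{eq:nogain}, since $J$ is late.

Thus every block is a kernel or consists of early vertices. It remains to consider two early blocks $J,J'$ that intersect. If $J\not\subseteq J'$, then $I'(X_{J\cap J'};X_{J\sm J'})$ is at least $c_0/2$ by \eqref{eq:inside} for $J$, and at most $c_0/5$ by \eqref{eq:outside} for $J'$. Hence $J\subseteq J'$, and $J=J'$ by symmetry.
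\end{proof}

\begin{lemma}\label{lem:few}
We have $|F|\le2rN/\eps$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:blocks}, the tight edges with a given large block form a sunflower, and those sunflowers that have at least $(1-\eps)d$ edges form a system. In each other large block, choose a vertex. It lies in at least $\eps d$ edges that are not tight. The chosen vertices are distinct, so there are at most $rN/(\eps d)$ of them. Hence this system omits at most $N+rN/\eps$ edges, and our fixed system omits no more.
\end{proof}

\subsection{The exact bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define the \emph{saving} of an edge $e$ to be $L-w(e)$ if $e$ is residual, $s(e)/2$ if $e$ lies in a cluster and is not tight, and $0$ otherwise. Let $\Delta$ be the total saving.

Apply the first bound of Lemma~\ref{lem:cluster} to the clusters consisting of $d$ tight edges. Apply the second bound to the other clusters, of which there are at most $r|F|+N$. Using \eqref{eq:total}, \eqref{eq:missing} and $L\le d^{-1}\log Z(d)$, we get
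\[
d\log\hom(G,H)\le\frac md\log Z(d)-\Delta+O\Bigl(\frac{|F|+N}{d}\Bigr).
\]
By Lemma~\ref{lem:few}, it suffices to prove that $\Delta\ge\gamma N/(5r)$. We divide the edges into three groups.

\emph{Edges meeting a bad kernel.} None of these is tight. The edges of a bad cluster save at least $\gamma(1-\eps)d/2$ in total. At most $r\eps d$ residual edges meet its kernel, and each saves at least $-r\log q$. The net saving is thus at least $\gamma d/4$ per bad kernel. At most $rd$ edges meet each kernel, so this group saves at least $\gamma/(4r)$ per edge.

\emph{Other edges meeting a kernel.} These are $O(\gamma)$-split. Those that are not tight therefore have $w(e)<L-\delta$, and each saves at least $\delta/2$. A negative saving can come only from a tight residual edge $e$, and it is at least $-\omega(O(\gamma))-O(\tau)$.

By Lemma~\ref{lem:blocks}, such an edge is the union of a good kernel $K$ and a small early block $P$. By maximality of the system, $e$ cannot be added to $\mathcal C_K$, so $P$ meets a petal $P_i\ne P$ of $\mathcal C_K$. By Lemma~\ref{lem:blocks} again, the edge $K\cup P_i$ is not tight, and it arises in this way from at most $r$ edges $e$. As $\gamma\ll\delta$, this group saves at least $\delta/4$ for each of its edges that is not tight.

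\emph{Edges with only early vertices.} These are residual. Partition them as in Lemma~\ref{lem:sun}, with remainder $F_0$. Among the edges outside $F_0$, the negative savings sum to at least $-(\omega(O(\tau))+O(\tau))|F|$, and at most $O(\tau/\delta)|F|$ edges fail to be $\delta$-split. An edge that is $\delta$-split but not tight saves at least $\delta$.

At most $r(|F|+N)/d$ vertices lie in no tight cluster edge. These vertices meet at most $Dr(|F|+N)/d$ edges of $F_0$, each of which saves at least $-r\log q$. Let $e$ be any other edge of $F_0$. Each vertex of $e$ lies in the petal of a tight cluster edge. These petals are small blocks, so they cut $e$ into at least three pieces. By \eqref{eq:outside}, $e$ is $c_0$-split between any one piece and the rest. Lemmas~\ref{lem:split} and~\ref{lem:gain} then give $w(e)\le L-c_0+O(\tau)$, so $e$ saves at least $\delta$.

Adding up the three groups, we find that
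\[
\Delta\ge\frac{\gamma}{4r}N-O\Bigl(\omega(O(\tau))+\frac\tau\delta+\frac Dd\Bigr)(|F|+N).
\]
By Lemma~\ref{lem:few} and the choice of constants, this is at least $\gamma N/(5r)$.
\end{proof}

For the corollaries, note that each homomorphism from $B^j_d$ takes its values in one of at most $2^{q^r}$ bicliques of the form $\Lambda\times\Lambda^\perp$. So if $\beta_j$ is the largest size of a biclique with parts of sizes $j$ and $r-j$, then
\begin{equation}\label{eq:Zupper}
\hom(B^j_d,H)\le2^{q^r}\beta_j^d .
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:three}]
If $\beta>\eta$, apply Theorem~\ref{thm:main}. Suppose that $\beta=\eta$, and let $t=\lceil\sqrt d\,\rceil$. On three copies of $\ZZ_t$, take the edges $(x,x+a,x+b)$ for all $x$ and for $d$ distinct pairs $(a,b)$. This $d$-regular $3$-graph has at least $2\eta^t-(\eta-1)^t$ homomorphisms, coming from two phases. So $\hom(G,H)^{1/n}\ge\eta^{1/3}e^{c/\sqrt d}$ for large $d$. By \eqref{eq:Zupper}, $Z(d)^{1/(3d)}\le\eta^{1/3}e^{C/d}$.
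\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:color}]
Here $H$ consists of the non-constant tuples. A maximal biclique with smaller part of size $j$ omits the constant tuples of $a$ colors from $\Omega^j$, and those of the other $q-a$ colors from $\Omega^{r-j}$. Its size is
\[
q^r-q^{j+1}-a\,(q^{r-j}-q^j-q+a).
\]
For $j=1$ the last bracket is positive when $a\ge1$. For $j\ge2$ the size is at most $q^r-q^3+q^2/4$. So the maximum is $q^r-q^2$, attained only when $j=1$ and $a=0$.

The non-constant tuples in $\Omega^{r-1}$ project onto every smaller power of $\Omega$, so they do not form a product. Hence $H$ is irreducible. By \eqref{eq:Zupper}, $Z(d)=P(B^1_d,q)$ for large $d$.
\end{proof}

\section{Linear hypergraphs}\label{sec:linear}

In this section we prove the upper bounds in Theorem~\ref{thm:linear}. Fix $A\ge1$; constants may now depend on $A$. Let $d$ be large, let $G$ be linear with $\hom(G,H)>0$, and let $X$ be a uniformly random homomorphism. Let $S_t$ be a random subset of $V(G)$ of density $t$, and put $\tau=d^{-1/(2r)}$.

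If two phases differed in only one side, their union would be a larger box. Hence \emph{any $r-1$ sides of a phase determine the remaining one}.

\subsection{Reduction to phases}

Choose $\theta>0$ so small that the following holds for every law $\mu$ whose total variation distance from the uniform law on a phase $S_1\times\dots\times S_r$ is less than $\theta$. Given values in their sides for any set of other coordinates, coordinate $i$ takes each value in $S_i$ with probability more than $1/(2q)$, and each other value with probability less than $1/(2q)$.

We call such a law \emph{near} that phase, and let $\chi(\mu)$ be its mass outside the phase. If $\mu$ is near no phase, put $\chi(\mu)=1$. Let $\mu_i$ be the marginals of $\mu$, and let $\TC(\mu)=\sum_i\Ent(\mu_i)-\Ent(\mu)$, which is the relative entropy of $\mu$ with respect to $\prod_i\mu_i$.

\begin{lemma}\label{lem:edge}
Every law $\mu$ on $H$ satisfies
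\[
\sum_i\Ent(\mu_i)\le\log\eta-c\chi(\mu)+C\TC(\mu)\log d+Cd^{-A}.
\]
\end{lemma}

\begin{proof}
For laws near no phase, this follows from \eqref{eq:compact}. Suppose that $\mu$ is near $S_1\times\dots\times S_r$. By maximality, a value $x\notin S_i$ forms a tuple outside $H$ together with some values from the other sides. Hence
\[
\TC(\mu)\ge-\log\Bigl(\prod_k\mu_k\Bigr)(H)\ge(2q)^{1-r}\mu_i(x),
\]
and so $\chi(\mu)=O(\TC(\mu))$. By \eqref{eq:fano}, $\sum_i\Ent(\mu_i)\le\log\eta+O(\chi(\mu)\log d+d^{-A})$.
\end{proof}

\begin{lemma}\label{lem:reduce}
There are $\xi\ge0$ and random nonempty sets $\sigma_v\subseteq\Omega$, for $v\in V(G)$, with the following properties. The expected number of edges $e$ for which $\prod_{v\in e}\sigma_v$ is not a phase is $O(\xi d)$, and
\[
\log\hom(G,H)\le\frac nr\log\eta-\frac\xi2+\Ent(\sigma_{S_\tau})+O(nd^{-A}).
\]
\end{lemma}

\begin{proof}
Put $f(t)=\sum_v\Ent(X_v\mid X_{S_t\sm v})$, a nonincreasing function. Let $\mu_e^t$ be the law of $X_e$ given $X_{S_t\sm e}$, and put $\chi(t)=d^{-1}\sum_e\E\chi(\mu^t_e)$. Then $df(t)$ is at most the sum over $e$ of the expected marginal entropies of $\mu_e^t$.

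By linearity, the sets $e\sm v$ with $e\ni v$ are disjoint. So for $t\le1/2$, Lemma~\ref{lem:pin} gives
\[
\sum_e\E\TC(\mu^t_e)\le\sum_v\sum_{e\ni v}I(X_v;X_{e\sm v}\mid X_{S_t\sm e})\le-t^{2-r}f'(t).
\]
Let $\Phi(t)=f(t)-(n/r)\log\eta-Cnd^{-A}$, with $C$ from Lemma~\ref{lem:edge}. That lemma now yields
\begin{equation}\label{eq:ode}
\Phi(t)+c\chi(t)\le-d^{-1/2}\Phi'(t)\qquad(\tau/4\le t\le\tau).
\end{equation}
Thus $\Phi(t)e^{t\sqrt d}$ is nonincreasing on this interval, and so $\Phi(\tau/2)\le nd^{-A}$.

Put $\xi=nd^{-A}-\Phi(\tau)$. Then $\xi\ge\Phi(\tau/2)-\Phi(\tau)\ge0$, and $\Phi\ge-\xi$ on $[\tau/2,\tau]$. Integrating \eqref{eq:ode} over that interval shows that $\chi(t_0)=O(\xi)$ for some $t_0$.

Let $S'$ be an independent copy of $S_{t_0}$. Let $\sigma_v$ be the set of values to which the law of $X_v$ given $X_{S'\sm v}$ assigns probability at least $1/(2q)$. Suppose that the law of $X_e$ given $X_{S'\sm e}$ is near a phase containing $X_e$. Then $\prod_{v\in e}\sigma_v$ is that phase, by the choice of $\theta$. Hence, apart from $O(\xi d)$ edges in expectation, $\prod_{v\in e}\sigma_v$ is a phase containing $X_e$.

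It follows that $\sum_v\E\log|\sigma_v|\le(n/r)\log\eta+O(\xi)$ and $\sum_v\Pr(X_v\notin\sigma_v)=O(\xi)$. By \eqref{eq:fano},
\[
\Ent(X_{S_\tau})\le\Ent(\sigma_{S_\tau})+\tau\sum_v\Ent(X_v\mid\sigma_v)
\le\Ent(\sigma_{S_\tau})+\tau\Bigl(\frac nr\log\eta+O(\xi\log d+nd^{-A})\Bigr).
\]
By \eqref{eq:deriv}, $\Ent(X)\le\Ent(X_{S_\tau})+(1-\tau)f(\tau)$, and here $f(\tau)=(n/r)\log\eta-\xi+O(nd^{-A})$. The lemma follows, since $\tau\log d\to0$.
\end{proof}

\subsection{The entropy of the phases}

Call an edge $e$ \emph{broken} if $\prod_{v\in e}\sigma_v$ is not a phase. Put
\[
g(t)=\sum_v\Ent(\sigma_v\mid\sigma_{S_t\sm v}),\qquad \mathcal E=\xi\log^2d+nd^{-A}.
\]
The function $g$ is nonincreasing, with $g(0)=O(n)$ and $\Ent(\sigma_{S_\tau})=\int_0^\tau g$. Since $\tau\log^2d\to0$, the upper bounds in Theorem~\ref{thm:linear} follow from Lemma~\ref{lem:reduce} and the next lemma.

\begin{lemma}
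We have $\int_0^\tau g=O(\kappa n+\tau\mathcal E)$ in each of the following cases:
\begin{enumerate}
\item[(a)] $H$ has one phase, and $\kappa=0$;
\item[(b)] $H$ is not flexible, and $\kappa=1/d$;
\item[(c)] $H$ is arbitrary, and $\kappa=d^{-1/(r-2)}\log d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The phase is a cube $S^r$, and $\sum_v\Pr(\sigma_v\ne S)=O(\xi)$. So $g=O(\mathcal E)$ by \eqref{eq:fano}.

(b) Let $Y_1,\dots,Y_r$ be random subsets of $\Omega$ whose product fails to be a phase with probability $p$. We claim that
\begin{equation}\label{eq:pair}
\sum_i\Ent(Y_i)=O\Bigl(\sum_{i<k}I(Y_i;Y_k)+p\log d+d^{-A}\Bigr).
\end{equation}
Since $H$ is not flexible, $p+\sum_{i<k}I(Y_i;Y_k)$ vanishes only at laws concentrated on one phase. By compactness, it suffices to prove \eqref{eq:pair} in a small neighborhood of such a law, with phase $S_1\times\dots\times S_r$.

Choose $i$ to maximize $x=\Pr(Y_i\ne S_i)$, and assume $x>0$. The left side of \eqref{eq:pair} is $O(x\log(1/x))$. If $p\ge x/2$, the claim follows from \eqref{eq:fano}. Otherwise, since distinct phases differ in at least two sides, there is $k\ne i$ such that the event $\{Y_i\ne S_i,\ Y_k\ne S_k\}$ has probability $z\ge x/(2r)$. Under the product of the marginals, this event has probability at most $x^2$. Hence $I(Y_i;Y_k)\ge z\log(z/x^2)-z\ge cx\log(1/x)$ for small $x$. This proves \eqref{eq:pair}.

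Apply \eqref{eq:pair} to the law of $\sigma_e$ given $\sigma_{S_t\sm e}$, and sum over $e$. By \eqref{eq:deriv} and linearity, the pairwise informations sum to at most $-2^rg'(t)$ for $t\le 1/2$. Therefore $g\le-Cg'/d+O(\mathcal E)$ on $[0,\tau]$, and we integrate.

(c) We show that
\begin{equation}\label{eq:halve}
g(t+C\kappa)\le g(t)/2+O(\mathcal E)\qquad(0\le t\le\tau).
\end{equation}
Iterating this and integrating gives the result. The idea is to recover $\sigma_v$ from a fresh sample by following a short random path.

Define $\rho$ by $(r-1)d\rho^{r-2}=1/4$, and let $W$ be a random vertex set of density $\rho$. Call a pair of vertices \emph{active} if it lies in an edge whose other $r-2$ vertices belong to $W$. Let $\pi$ be the involution of $V(G)$ that exchanges the two vertices of each active pair that is disjoint from all other active pairs.

Condition on the pair $\{u,u'\}\subseteq e$ being active. By linearity, the other edges at $u$ and $u'$ produce at most $1/2$ active pairs meeting $\{u,u'\}$ in expectation. Another active pair within $e$ requires $u$ or $u'$ to lie in $W$, which has probability at most $2\rho$. So $\pi(u)=u'$ with conditional probability at least $1/4$. Consequently,
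\[
\Pr(\pi(u)\ne u)\ge1/16,\qquad\Pr(\pi(u)=u')\le1/d\quad(u'\ne u).
\]

Take independent copies $(W_i,\pi_i)$ for $i\le\ell=\lceil32\log d\rceil$. Fix a vertex $v$. Let $p_i$ be the law of $\pi_i^{x_i}\cdots\pi_1^{x_1}(v)$ for a uniformly random word $x\in\{0,1\}^\ell$. Then $p_i=(p_{i-1}+p_{i-1}\circ\pi_i)/2$, and hence
\[
\E\|p_i\|_2^2\le\frac{31}{32}\,\E\|p_{i-1}\|_2^2+\frac1{2d}.
\]
It follows that $\E\|p_\ell\|_2^2\le17/d$.

Let $W_0$ be one more independent sample, of density $\rho_0=300/d$. By Chebyshev's inequality, $p_\ell(W_0)<\rho_0/2$ with probability at most $1/4$. The union $W^*$ of $W_0,\dots,W_\ell$ has density at most $C\kappa$. So the event $\mathcal A_v$ that $p_\ell(W_0)\ge\rho_0/2$ and $v\notin W^*$ has probability at least $1/2$. This event is independent of $\sigma$ and $S_t$.

On $\mathcal A_v$, choose $x$ uniformly among the words whose path from $v$ ends in $W_0$. Each nontrivial step of the path crosses an edge whose other $r-2$ vertices lie in $W^*$. If none of these edges is broken, we recover $\sigma_v$ from $\sigma_{W^*}$ by walking backwards, since $r-1$ sides determine a phase.

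We bound the probability of an error. On $\mathcal A_v$, each word is chosen with at most $2/\rho_0$ times its uniform probability, and only if its endpoint lies in $W_0$. Averaging over $W_0$, the probability that $\mathcal A_v$ occurs and the chosen path uses a broken edge is at most twice the probability that the path of a uniform word does.

Fix a word and the first $i-1$ involutions. As $v$ varies, the position before step $i$ runs through every vertex once. A given edge is crossed by $\pi_i$ with probability $O(1/d)$, and there are $O(\xi d)$ broken edges in expectation. The error probabilities therefore sum, over all $v$, to $O(\ell\xi)$.

Use \eqref{eq:fano} on $\mathcal A_v$, and discard the new samples on its complement. This gives
\[
\sum_v\Ent(\sigma_v\mid\sigma_{(S_t\cup W^*)\sm v})\le g(t)/2+O(\mathcal E).
\]
Since $S_t\cup W^*$ has density at most $t+C\kappa$, this proves \eqref{eq:halve}.
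\end{proof}

\section{Constructions}\label{sec:constr}

It remains to prove the lower bounds in Theorem~\ref{thm:linear}. We build linear $r$-graphs on $O(d)$ vertices that admit many consistent choices of phases.

An \emph{array} is a list of $M$ rows, each an $r$-tuple of symbols. Let $m_i(a)$ count the rows with symbol $a$ in column $i$. Let $m_{ik}(a,b)$ count those with $a$ in column $i$ and $b$ in column $k$. Call the array \emph{spread} if $Mm_{ik}(a,b)\le8m_i(a)m_k(b)$ for all $i\ne k$ and all $a,b$. A \emph{labeling} assigns a subset of $\Omega$ to each symbol occurring in each column, in such a way that every row becomes a phase.

\begin{lemma}\label{lem:lift}
If a spread array with $M\le\sqrt d$ rows has $Q\le d$ distinct labelings, then there is a linear $d$-regular $r$-graph with $n=O(d)$ and $\hom(G,H)\ge(Q-o(1))\eta^{n/r}$.
\end{lemma}

\begin{proof}
Let $V_1,\dots,V_r$ be copies of the list of rows. The \emph{type} of $z\in V_i$ is its $i$th symbol. Choose independent uniformly random type-preserving permutations $\phi_i$ of $V_i$, and form the perfect matching with edges $(\phi_1(z),\dots,\phi_r(z))$. It contains a given pair of vertices, of types $a$ and $b$ in parts $i$ and $k$, with probability $m_{ik}(a,b)/(m_i(a)m_k(b))\le8/M$. By Chernoff's bound, there are $d$ such matchings that together cover each pair at most $16d/M$ times.

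Choose a prime $P=O(d/M)$ with $P>8r^2d/M$. Greedily give each edge $e$ of these matchings, counted with multiplicity, a color $y_e\in\ZZ_P$, so that edges sharing two vertices get different colors. Let $G$ have vertex set $\bigcup_iV_i\times\ZZ_P$ and edges
\[
\{(e_i,\,x+iy_e):1\le i\le r\}\qquad\text{for all $e$ and all }x\in\ZZ_P .
\]
Two vertices of such an edge determine $y_e$ and $x$, and hence $e$. So $G$ is linear and $d$-regular, with $n=rMP=O(d)$.

The types along each edge of $G$ form a row, and $G$ has a perfect matching in which each row occurs $P$ times. Each labeling therefore gives $\eta^{n/r}$ homomorphisms. Two different labelings share at most $(1-1/\eta)^P\eta^{n/r}$ of them. Since $P\ge\sqrt d$, inclusion--exclusion completes the proof.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:linear}]
Lemma~\ref{lem:lift} gives $\eps_H(d)\ge c(\log Q)/d$ when $Q\ge2$ and $d$ is large. An array with one row has one labeling for each phase. This proves the lower bounds in (a) and (b); for $Q=1$ there are no overlaps to subtract.

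For (c), let $\nu$ be the law of a non-constant random phase with pairwise independent sides. Let $k=\lceil c\log d\rceil$, with $c$ small. Form a row by drawing $k$ independent phases from $\nu$ and placing the sequence of their $i$th sides in column $i$. Take $M=\lfloor\sqrt d\rfloor$ independent rows.

In each row, the symbols of two different columns are independent, and each possible pair of symbols has probability at least $d^{-1/4}$. By Chernoff's bound, with high probability all the counts $m_i(a)$ and $m_{ii'}(a,b)$ are within a factor of two of their means. The array is then spread. The $k$ coordinates of the symbols give $k$ labelings, which are distinct with high probability because $\nu$ is not constant. So we may take $Q=k$.

For (d), let $k$ be the largest integer with $p^{2k}\le\sqrt d$. Take as rows all triples $(x,y,z)$ of vectors in $\ZZ_p^k$ with $x+y+z=0$. This array is spread. Each linear map $\lambda:\ZZ_p^k\to\ZZ_p$ gives a different labeling, which sends $x$, $y$, $z$ to $A_{\lambda(x)}$, $B_{\lambda(y)}$, $C_{\lambda(z)}$. So we may take $Q=p^k\ge d^{1/4}/p$.
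\end{proof}

\end{document}
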